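\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Hyp{\mathbb{H}}
\newcommand\cF{\mathcal{F}}
\newcommand\cin{\mathrm{in}}
\newcommand\cout{\mathrm{out}}
\newcommand\betti{b_1^{(2)}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{op}{Problem}

\title{Countable subshifts of finite type and fibrations of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the finitely presented groups that carry a countably infinite
subshift of finite type (SFT). We prove that such a group has cost one, so that
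its first $\ell^2$-Betti number vanishes. For subgroup separable groups and for
virtually RFRS groups, we prove that a countably infinite SFT exists if and only
if a finite-index subgroup maps onto $\Z$ with finitely generated kernel.
Finally, we show that no finite set of polygons tiles the hyperbolic plane in
exactly $\aleph_0$ ways, while in every hyperbolic space of dimension at least
three some finite set of polyhedra does.
\end{abstract}

\maketitle

\section*{Introduction}

A set of \emph{Wang tiles} may tile the plane in finitely many, in countably
infinitely many or in continuum many ways. The middle case is a delicate one. It
contains no aperiodic set such as Berger's~\cite{Berger}, because a tile set
whose tilings form a non-empty countable family has a periodic
tiling~\cite{Dolbilin}. For geometric tiles, the search for shapes with exactly
$\aleph_0$ tilings goes back to Gr\"unbaum and Shephard~\cite{GS}. In the
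Euclidean plane two prototiles are enough~\cite{Schmitt}, and there are examples
made of convex polygons~\cite{Dzuklevski}.

In \emph{symbolic dynamics}, the tilings by a tile set form a \emph{subshift of
finite type} (SFT). Countable SFTs over $\Z$ are easily described, see for
instance~\cite{CCS}. Over $\Z^2$, Ballier, Durand and Jeandel~\cite{BDJ} proved
that every countably infinite SFT has a configuration with exactly one direction
of periodicity. Ballier and Jeandel~\cite{BJ} showed that the simplest such
configurations consist of two periodic half planes glued along a line. Above
them lies a rich hierarchy~\cite{JV,ST}, whose possible Cantor--Bendixson ranks
were determined by T\"orm\"a~\cite{Torma}.

SFTs make sense over any group. One then asks which features of the group
account for what is seen in the plane, as has been done for undecidability and
aperiodicity~\cite{BS,Cohen}. Our aim is to answer this question for
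countability: which groups have a countably infinite SFT, and what replaces the
line between two half planes? We use two tools:
\begin{itemize}
\item the configurations at level~$1$ of~\cite{BJ}, from which we extract a
\emph{wall} separating periodic regions;
\item the superposition of disjoint translates of this wall, which produces
uncountably many configurations unless the translates are arranged in a very
special way.
\end{itemize}

Theorem~\ref{thm:barrier} gives the answer for all finitely presented groups: a
countably infinite SFT exists if and only if the group has a subset that we call
a \emph{barrier}. Theorems~\ref{thm:fibre} and~\ref{thm:cost} then place this
property between two classical ones:
\[
G\text{ virtually fibres}\ \Longrightarrow\
G\text{ has a countably infinite SFT}\ \Longrightarrow\ \cost(G)=1 .
\]
Neither implication can be reversed in general. The first one is an equivalence
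for subgroup separable groups. There, every countably infinite SFT contains a
configuration whose stabilizer is commensurable with a fibre, which for $\Z^2$
is the theorem of~\cite{BDJ}. For virtually RFRS groups, a theorem of
Kielak~\cite{Kielak} makes all three properties equivalent to the vanishing of
the first $\ell^2$-Betti number. Thus surface groups of genus at least two have
no countably infinite SFT, while for closed hyperbolic $3$-manifolds the
existence of one is a reformulation of Agol's virtual fibering
theorem~\cite{Agol13}. Theorems~\ref{thm:plane} and~\ref{thm:space} determine
the hyperbolic spaces in which a finite set of polyhedral tiles can have exactly
$\aleph_0$ tilings.

Our walls are close to those of Sageev~\cite{Sageev}. The principle that walls
which do not face each other come from a map onto $\Z$ is known for actions on
finite-dimensional cube complexes, by Caprace and Sageev~\cite{CS} and by
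Azuelos~\cite{Azuelos}. Lemma~\ref{lem:poset} is an order-theoretic form of it.
The bound on the cost uses sparse connected random graphs, a method that also
underlies~\cite{HP}.

\section{Basic definitions and properties}

\subsection{Notations}

Throughout, $G$ is an infinite finitely presented group. We identify it with its
Cayley graph, with edges $\{g,gs\}$ for $s$ in a finite symmetric generating set
$S$. We take $S$ large enough that every cycle is a sum of triangles modulo~$2$.
The ball of radius $r$ around $g$ is $\beta(g,r)$. Connectedness and components
refer to induced subgraphs. For a subgroup $H$, a set is \emph{$H$-finite} if it
is a finite union of cosets $Hg$.

A \emph{configuration} is a map from $G$ to a finite alphabet, and $G$ acts on
configurations by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a closed invariant
set of configurations. A subshift $X$ is an \emph{SFT of radius $R$} if it
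contains every configuration that agrees on each ball of radius $R$ with some
element of $X$.

\begin{lemma}\label{lem:patch}
Let $X$ be an SFT of radius $R$. Let $(z_g)_{g\in G}$ be elements of $X$ such
that $z_g=z_{g'}$ on $\beta(g,R)\cap\beta(g',R)$ whenever $g$ and $g'$ are
adjacent. Then the configuration $z(g)=z_g(g)$ agrees with $z_g$ on $\beta(g,R)$
for every $g$. In particular $z\in X$.
\end{lemma}

\begin{proof}
Let $h\in\beta(g,R)$. Every vertex $g'$ of a geodesic from $g$ to $h$ is within
distance $R$ of $h$, so $z_{g'}(h)$ is constant along this geodesic.
\end{proof}

\subsection{Topology}

Let $Y$ be a finite subshift. Take $R$ so large that distinct elements of $Y$
differ on $\beta(1,R-1)$, and hence on every ball of radius $R-1$. A position
$g$ has \emph{colour} $y\in Y$ in a configuration $x$ if $x=y$ on $\beta(g,R)$.
A position has at most one colour, and adjacent coloured positions have the same
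colour. So $x\in Y$ if and only if all its positions are coloured.

We also need that boundaries are connected. The argument is
Tim\'ar's~\cite{Timar}, and it is our only use of finite presentability.

\begin{lemma}\label{lem:boundary}
In a connected graph whose cycles are sums of triangles modulo~$2$, let $C$ be a
connected set and $U$ a component of its complement. Then the vertices of $U$
adjacent to $C$ form a connected set.
\end{lemma}

\begin{proof}
Suppose they split into non-empty sets $P$ and $Q$ with no edge between them.
Mark the edges from $P$ to $C$. If a triangle has a marked edge, its third
vertex lies in $C$ or in $P$, so it has exactly two marked edges. Hence every
cycle has an even number of marked edges. But a cycle that goes from $P$ to $Q$
inside $U$ and returns through $C$ has exactly one.
\end{proof}

\subsection{Groups}

A \emph{virtual fibre} of $G$ is a finitely generated subgroup that has finite
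index in the kernel of a homomorphism from a finite-index subgroup of $G$ onto
$\Z$. The group $G$ \emph{virtually fibres} if it has one.

A subgroup $H$ has \emph{bounded packing}~\cite{HW} if, for each $r$, the
families of cosets $gH$ that are pairwise within distance $r$ have bounded size.
It is \emph{separable} if it is an intersection of finite-index subgroups. The
group $G$ is \emph{subgroup separable} if all its finitely generated subgroups
are separable.

The \emph{cost} of $G$ is the infimum of half the expected degree of the
identity, over all $G$-invariant random connected graphs with vertex set $G$,
see~\cite{HP}. We write $\betti(G)\geq0$ for the first $\ell^2$-Betti number.
The class of RFRS groups was introduced by Agol~\cite{Agol08}. Subgroups of
right-angled Artin or Coxeter groups are virtually RFRS. We use the following
results.

\begin{theorem}\label{thm:known}
\leavevmode
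\begin{enumerate}
\item Separable subgroups have bounded packing \textup{\cite{Yang}}.
\item $1+\betti(G)\leq\cost(G)$ \textup{\cite{Gaboriau}}.
\item A virtually RFRS group $G$ virtually fibres if and only if $\betti(G)=0$
\textup{\cite{Kielak}}.
\item A group is not a finite union of cosets of subgroups of infinite index
\textup{\cite{Neumann}}.
\end{enumerate}
\end{theorem}

\section{Structural properties}

The first step is the existence of a configuration at level~$1$. It is proved as
in~\cite{BDJ,BJ}.

\begin{lemma}\label{lem:level}
A countably infinite subshift contains a configuration $x$ with infinite orbit
such that $x$ is isolated in $\overline{Gx}$ and $\overline{Gx}\setminus Gx$ is
a non-empty finite subshift.
\end{lemma}

\begin{proof}
Suppose that a chain of infinite subshifts has a finite intersection $Y$. The
configurations in which the identity has a colour from $Y$ form an open
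neighbourhood of $Y$. By compactness it contains a member of the chain. This
member is invariant, so it lies in $Y$, which is absurd. By Zorn's lemma there
is therefore a minimal infinite subshift $Z$.

Being countable and compact, $Z$ has an isolated point $x$. The set
$Z\setminus Gx$ is a proper subshift, hence finite. So $Gx$ is infinite, and
$Z=\overline{Gx}$ by minimality. Finally $Gx\neq Z$, because $Gx$ is infinite
and discrete.
\end{proof}

\subsection{Walls}

\begin{defi}
Let $N$ be a normal subgroup of finite index in $G$, and $H\leq N$ a subgroup of
infinite index. A \emph{wall} for $(N,H)$ is a non-empty connected $H$-finite
set $D$, together with an $H$-invariant colouring of $G\setminus D$ by finitely
many colours which is constant on each component.
\end{defi}

The group $H$ is then finitely generated, since it acts freely with finitely
many orbits on a connected locally finite graph. The \emph{translates} of the
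wall are the sets $nD$ with their translated colourings, indexed by the cosets
$nH\in N/H$. Since $D$ is $H$-finite, a finite set meets only finitely many
translates. For a translate $W$, we write $W^a$ for the set of positions of
colour $a$.

If $V$ and $W$ are disjoint translates, then $V$ lies in one component of
$G\setminus W$. We denote its colour by $c(W,V)$ and say that $W$ \emph{sees}
$V$ in this colour. They \emph{face each other in colour $a$} if
$c(W,V)=c(V,W)=a$. The set $G\setminus W^{c(W,V)}$ is connected, contains $W$
and misses $V$. Therefore
\begin{equation}\label{eq:nest}
G\setminus W^{c(W,V)}\subseteq V^{c(V,W)} .
\end{equation}

\begin{prop}\label{prop:wall}
Let $X$ be a countably infinite SFT. There are a wall $D$ for some pair $(N,H)$
and a configuration $x\in X$, whose stabilizer contains $H$ with finite index,
such that:
\begin{enumerate}
\item[(W1)] for no colour $a$ do infinitely many translates pairwise face each
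other in colour $a$;
\item[(W2)] there is at most one colour in which two translates face each other.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_0$ be given by Lemma~\ref{lem:level}, and put
$Y=\overline{Gx_0}\setminus Gx_0$. Define colours from $Y$ with $R$ at least the
radius of $X$. Let $N$ be the kernel of the action of $G$ on $Y$, and $H_0$ the
stabilizer of $x_0$ in $N$. It has infinite index.

\emph{The wall.} The elements of $\overline{Gx_0}$ in which the identity is
uncoloured form a compact subset of the discrete set $Gx_0$, so there are
finitely many of them. Hence the set of uncoloured positions of $x_0$ is
$H_0$-finite. It is non-empty because $x_0\notin Y$. Let $D$ be one of its
components and $H$ the stabilizer of $D$ in $H_0$. An element of $H_0$ that maps
one point of $D$ into $D$ belongs to $H$, so $D$ is $H$-finite.

Let $U$ be a component of $G\setminus D$. Its vertices adjacent to $D$ are
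coloured in $x_0$, and they form a connected set by Lemma~\ref{lem:boundary}. So
they have a common colour $y_U$, which we give to all of $U$. This colouring is
$H$-invariant, because $H$ fixes $x_0$ and every element of $Y$.

Apply Lemma~\ref{lem:patch} with $z_g=x_0$ for $g\in D$ and $z_g=y_U$ for
$g\in U$. We get an $H$-invariant configuration $x\in X$ whose uncoloured set is
$D$ and whose colours are those of the wall. The stabilizer of $x$ preserves the
$H$-finite set $D$, so it contains $H$ with finite index.

\emph{Superposition.} Call a non-empty family $\cF$ of pairwise disjoint
translates \emph{coherent} if two members face each other whenever they are
joined by a path with no interior vertex in $\bigcup\cF$. We claim that
$\bigcup\cF$ is then the uncoloured set of a configuration of $X$.

Put $z_g=nx$ for $g\in nD\in\cF$. A component $C$ of $G\setminus\bigcup\cF$
receives the same colour $y$ from all members adjacent to it, by coherence. Put
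$z_g=y$ for $g\in C$. We check the hypothesis of Lemma~\ref{lem:patch}. If
$g\in nD$ is adjacent to $g'\in C$, then $nx=y$ on $\beta(g',R)$. If $g\in nD$
is adjacent to a point $g'$ of another member $n'D$, these members face each
other in some colour $y$. Then $nx=y$ on $\beta(g',R)$ and $n'x=y$ on
$\beta(g,R)$. The lemma applies and proves the claim. Since $X$ is countable,
coherent families have only countably many different unions.

\emph{Proof of} (W1). Every non-empty subfamily of an infinite family as in (W1)
would be coherent, which gives uncountably many unions.

\emph{Proof of} (W2). Suppose there are two such colours $a\neq b$. Put $a_k=a$
for even $k$ and $a_k=b$ for odd $k$. As $N$ is transitive on translates, there
is a sequence $(W_k)_{k\in\N}$ in which $W_k$ and $W_{k+1}$ face each other in
colour $a_k$. By~\eqref{eq:nest},
\[
G\setminus W_k^{a_k}\subseteq W_{k+1}^{a_k}\subseteq
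G\setminus W_{k+1}^{a_{k+1}} .
\]
So the $W_k$ are pairwise disjoint, and $W_k$ sees the earlier ones in colour
$a_{k-1}$ and the later ones in colour $a_k$. In particular it separates the
former from the latter. For a non-empty $J\subseteq\N$, consider the family
$\{W_{2j},W_{2j+1}:j\in J\}$. Only consecutive members can be joined by a path
avoiding the others, and they face each other, in colour $a$ or $b$. So this
family is coherent, and again we have uncountably many unions.
\end{proof}

\section{Groups with a countably infinite SFT}

We now state a condition that involves only the group.

\begin{defi}\label{def:barrier}
A non-empty proper subset $B$ of $G$ is a \emph{barrier} if there are a
finite-index subgroup $N\leq G$ and a finitely generated subgroup $H\leq N$ of
infinite index such that:
\begin{enumerate}
\item[(B1)] $HB=B$, and the edges between $B$ and $G\setminus B$ form finitely
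many $H$-orbits;
\item[(B2)] there is no infinite family of pairwise disjoint sets $nB$, with
$n\in N$;
\item[(B3)] $nB\cup n'B\neq G$ for all $n,n'\in N$.
\end{enumerate}
We call $H$ a \emph{group of the barrier}.
\end{defi}

Condition (B1) does not depend on $S$. Replacing $N$ by its normal core and $H$
by its intersection with this core, we may and do assume that $N$ is normal. In
$\Z^2$, a half plane with rational boundary is a barrier.

\begin{theorem}\label{thm:barrier}
A finitely presented group has a countably infinite SFT if and only if it has a
barrier. Moreover, every countably infinite SFT contains a configuration whose
stabilizer contains a group of a barrier with finite index.
\end{theorem}

One direction rests on the following lemma, which we also use later.

\begin{lemma}\label{lem:two}
Let $B$ be a barrier and let $D=H\beta(1,r)$ with $r$ large. Colour the points
of $G\setminus D$ with $\cin$ if they lie in $B$, and with $\cout$ otherwise.
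Then $D$ is a wall, no two translates face each other in colour $\cin$, and no
infinite family of translates pairwise face each other in colour $\cout$.
\end{lemma}

\begin{proof}
For large $r$, the set $D$ is connected because $H$ is finitely generated. By
(B1) it contains both ends of every edge leaving $B$. So it is a wall. Let
$W=nD$ and $V=n'D$ be disjoint. If they face each other in colour $\cin$, then
\eqref{eq:nest} gives
$G\setminus nB\subseteq G\setminus W^{\cin}\subseteq V^{\cin}\subseteq n'B$,
against (B3). If they face each other in colour $\cout$, it gives
$nB\subseteq G\setminus W^{\cout}\subseteq V^{\cout}$, so $nB$ and $n'B$ are
disjoint. We conclude by (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
$\Rightarrow$: Take the wall $D$ of Proposition~\ref{prop:wall}. We find a
barrier with the same $N$ and $H$.

Suppose first that there is no infinite family of pairwise disjoint translates.
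Then $B=D$ satisfies (B1) and (B2). It satisfies (B3) by
Theorem~\ref{thm:known}(4), since a translate is a finite union of cosets of a
conjugate of $H$.

Otherwise, Ramsey's theorem gives pairwise disjoint translates $V_1,V_2,\dots$
and colours $a,b$ with $c(V_i,V_j)=a$ and $c(V_j,V_i)=b$ for $i<j$. By (W1),
$a\neq b$. Translating $V_1$ to $D$, we find $t\in N$ with $c(D,tD)=a$ and
$c(tD,D)=b$. Replacing $t$ by $t^{-1}$ exchanges $a$ and $b$. By (W2) we may
thus assume that no two translates face each other in colour $b$.

Put $B=G\setminus D^a$. It contains $D$ and misses $tD$. Every edge leaving $B$
has an end in $D$, whence (B1). If $nB$ and $n'B$ are disjoint, then $nD$ and
$n'D$ face each other in colour $a$. So (B2) follows from (W1).

Suppose that $nB\cup n'B=G$, that is, $nD^a$ and $n'D^a$ are disjoint. Put
$W=ntD$ and $V=n'tD$. By~\eqref{eq:nest} we have $G\setminus W^b\subseteq nD^a$
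and $G\setminus V^b\subseteq n'D^a$. Hence $V\subseteq W^b$ and
$W\subseteq V^b$, so $W$ and $V$ face each other in colour $b$. This
contradiction proves (B3).

$\Leftarrow$: Take the wall of Lemma~\ref{lem:two}. Define an $H$-invariant
configuration over a finite alphabet by
\[
x(g)=\begin{cases}
(Ng,\,Hg)&\text{if }g\in D,\\
(Ng,\,\cin)&\text{if }g\in D^{\cin},\\
(Ng,\,\cout)&\text{if }g\in D^{\cout}.
\end{cases}
\]
Let $X$ be the SFT of those $z$ for which every triple $(z(g),s,z(gs))$, with
$s\in S$, also occurs in $x$. It contains the orbit of $x$, which is infinite
because the stabilizer of $x$ is $H$.

We show that $X$ is countable. Let $z\in X$. After a translation, its first
coordinate is $g\mapsto Ng$. Suppose that $z(g)=x(d)$ with $d\in D$. Then
$n=gd^{-1}$ lies in $N$, and the coset $nH$ is determined by $g$ and $z(g)$. The
symbol $x(d)$ occurs in $x$ only on $Hd$, so it determines the neighbouring
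symbols. As $D$ is connected, $z$ agrees with $nx$ on $nD$ and on its
neighbours.

Thus the positions whose second coordinate is a coset of $H$ form the union of a
family $\cF$ of pairwise disjoint, non-adjacent translates. On each component of
the remaining set the second coordinate is constant, because $\cin$ and $\cout$
are never adjacent in $x$.

Suppose that a member $W$ of $\cF$ sees another member in colour $\cin$. Follow
a path from $W$ to that member through $W^{\cin}$, and stop at the first member
$V\neq W$ that is met. The interior of this path carries the symbol $\cin$ in
$z$. So $W$ and $V$ face each other in colour $\cin$, against
Lemma~\ref{lem:two}. Hence all members face each other in colour $\cout$, and
$\cF$ is finite by the same lemma. A non-empty $\cF$ determines $z$, and the
empty family leaves at most two choices. So $X$ is countable.
\end{proof}

The finite type hypothesis is what makes the question depend on the group. Over
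any $G$, the binary configurations with at most one symbol $1$ form a countably
infinite subshift.

\section{Barriers and fibrations}

\begin{prop}\label{prop:fibred}
If $G$ virtually fibres, then it has a countably infinite SFT.
\end{prop}

\begin{proof}
Let $\varphi$ map a finite-index subgroup $N$ onto $\Z$, with finitely generated
kernel $H$. Write $G=NT$ for a finite transversal $T$, and let
$B=\varphi^{-1}(-\N)\,T$. If an edge leaving $B$ starts in $nT$, then
$\varphi(n)$ is bounded, whence (B1). The sets $nB$ are nested, whence (B2) and
(B3).
\end{proof}

Any other barrier has a very unusual group.

\begin{theorem}\label{thm:fibre}
Let $H$ be a group of a barrier. Then either $H$ is a virtual fibre, or there
are infinitely many cosets $gH$ whose pairwise distances are bounded.
\end{theorem}

The proof uses the next lemma, which we prove after the theorem.

\begin{lemma}\label{lem:poset}
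Let a group $N$ act transitively on an infinite poset $\Pi$ that has finite
intervals and no infinite antichain. Then the stabilizer $H$ of a point $p$ has
finite index in the kernel of a non-zero homomorphism from a finite-index
subgroup of $N$ to $\Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Take the wall $D=H\beta(1,r)$ of Lemma~\ref{lem:two}. If $nD$ meets $n'D$, then
$nH$ and $n'H$ are within distance $2r$. So we may assume that there is no
infinite family of pairwise intersecting translates.

Write $W<V$ if $W$ and $V$ are disjoint, $c(W,V)=\cout$ and $c(V,W)=\cin$. If
$W<V<U$, then \eqref{eq:nest} gives
\[
G\setminus W^{\cout}\subseteq V^{\cin}\subseteq G\setminus V^{\cout}
\subseteq U^{\cin},
\]
so $W<U$. We have defined an $N$-invariant partial order on $N/H$. In the
situation above, $V$ separates $W$ from $U$, so it meets any fixed path between
them. Hence intervals are finite.

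By Ramsey's theorem, an infinite antichain would contain infinitely many
pairwise disjoint translates. Two of these face each other, since they are
incomparable, and this contradicts Lemma~\ref{lem:two}. So
Lemma~\ref{lem:poset} applies, and $H$ is a virtual fibre.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poset}]
Consider the Hasse diagram of $\Pi$ as a graph. It is locally finite, because
the upper covers of a point form an antichain, and so do the lower covers.
Comparable points lie in the same component, so there are finitely many
components. Replacing $\Pi$ by the component of $p$ and $N$ by its stabilizer,
we may assume that the graph is connected.

Let $M$ be a maximal antichain, which is finite. Let $I$ be the set of points
less than or equal to some point of $M$. Every point outside $I$ is above a
point of $M$. Since intervals are finite, $I$ contains no infinite increasing
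sequence and $\Pi\setminus I$ contains no infinite decreasing one. By
transitivity there is $t\in N$ with $p<tp$. The chain $(t^kp)_{k\in\Z}$ shows
that $I$ and $\Pi\setminus I$ are both infinite.

Only finitely many edges leave $I$. Otherwise there would be covering pairs
$q_k<q_k'$ with $q_k\in I$, $q'_k\notin I$ and all these points distinct. By
Ramsey's theorem we may assume that both sequences are monotone. Then $(q_k)$
decreases and $(q'_k)$ increases. So $q_2<q_1<q_1'<q_2'$, although $q'_2$ covers
$q_2$.

For $n\in N$, the set $nI\setminus I$ lies in the union of the intervals
$[m,nm']$ with $m,m'\in M$. So it is finite, and the same holds for
$I\setminus nI$. Hence
\[
\tau(n)=|nI\setminus I|-|I\setminus nI|
\]
defines a homomorphism $\tau\colon N\to\Z$. The orbits of $H$ on the graph are
finite, so a finite-index subgroup of $H$ preserves $M$ and $I$. Therefore
$\tau(H)=0$.

Let $K$ be a finite connected set containing both ends of every edge leaving
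$I$. Suppose that $nK\cap K=\emptyset$. Then $nK$ lies in one of $I$ and
$\Pi\setminus I$. Call the other one $J$. Likewise $K$ lies in one of $nI$ and
$\Pi\setminus nI$. Call the other one $J'$. The set $J\cap J'$ misses
$K\cup nK$, so no edge leaves it and it is empty. But $I\cap nI$ and
$(\Pi\setminus I)\cap(\Pi\setminus nI)$ are infinite. So one of $I$ and $nI$
contains the other. They differ, since different edges leave them. Thus
$\tau(n)\neq0$.

It follows that $nK$ meets $K$ for all $n\in\ker\tau$. So the orbit of $p$ under
$\ker\tau$ is finite. Hence $H$ has finite index in $\ker\tau$, and $\tau\neq0$
because $\Pi$ is infinite.
\end{proof}

\begin{cor}\label{cor:lerf}
Suppose that all finitely generated subgroups of $G$ have bounded packing, for
instance that $G$ is subgroup separable. Then $G$ has a countably infinite SFT
if and only if it virtually fibres. In that case, every countably infinite SFT
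contains a configuration whose stabilizer is commensurable with a virtual fibre.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:barrier}, \ref{thm:fibre} and~\ref{thm:known}(1) with
Proposition~\ref{prop:fibred}.
\end{proof}

This applies to all polycyclic groups. It also applies to fundamental groups of
closed hyperbolic $3$-manifolds, which are subgroup separable~\cite{Agol13}. By
Stallings' theorem~\cite{Stallings}, the virtual fibres of such a group come
from fibrations of finite covers over the circle. So every countably infinite
SFT over it exhibits such a fibration.

Some hypothesis is needed in Corollary~\ref{cor:lerf}. Thompson's group $T$ is
finitely presented, infinite and simple~\cite{CFP}, so it does not virtually
fibre. It acts $2$-transitively on the dyadic points of the circle, with
finitely generated stabilizer $F$. Hence $T=F\cup FtF$ for any $t\notin F$, and
any two translates of $B=F\cup Ft$ meet. This gives (B2). Condition (B1) holds
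because $B$ is $F$-finite, and (B3) holds by Theorem~\ref{thm:known}(4). So $T$
has a countably infinite SFT.

\section{The cost of groups with a countably infinite SFT}

The next obstruction requires no hypothesis on subgroups.

\begin{theorem}\label{thm:cost}
A finitely presented group with a countably infinite SFT has cost one. In
particular its first $\ell^2$-Betti number vanishes.
\end{theorem}

\begin{proof}
Take a barrier and the wall $D$ of Lemma~\ref{lem:two}. If $H$ is finite, then
$G$ is virtually cyclic by Theorem~\ref{thm:fibre}, and its cost is one. So we
assume that $H$, and hence $D$, is infinite.

We use all the sets $gD$ with $gH\in G/H$. \emph{In any infinite family of
pairwise disjoint such sets, some member separates two others.} Indeed,
infinitely many members have $g$ in one coset of $N$, so after a translation we
may assume that $g\in N$. By Ramsey's theorem we find $W_1,W_2,\dots$ for which
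the pair $(c(W_i,W_j),c(W_j,W_i))$ is the same for all $i<j$. Its two entries
differ, by Lemma~\ref{lem:two}. So $W_2$ separates $W_1$ from $W_3$.

Fix $\varepsilon>0$. Select each coset $gH\in G/H$ independently with
probability $\varepsilon$, and let $\Omega$ be the union of the corresponding
sets $gD$. This random set is $G$-invariant in law and almost surely non-empty.
If $D$ consists of $m$ cosets of $H$, the identity lies in $\Omega$ with
probability at most $m\varepsilon$. Call the components of $\Omega$
\emph{clusters}. Each one contains a selected set $gD$, so it is infinite. Two
clusters are \emph{neighbours} if they are joined by a path with no interior
vertex in $\Omega$. Any two clusters are linked by a chain of neighbours.

\emph{Each cluster $C$ has finitely many neighbours.} Otherwise choose a
selected set in each neighbour. One of them, $W$, separates two others. The
clusters of these two are connected and miss $W$, and so does $C$. Hence $W$
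separates $C$ from one of its neighbours. This is impossible, since
$W\subseteq\Omega$.

\emph{Almost surely, the distance between two neighbours is attained infinitely
often.} For a neighbour $C'$ of $C$, let $F(C,C')$ be the set of points of $C$
closest to $C'$. Let $F(C)$ be the union of those sets $F(C,C')$ that are
finite. It is a finite subset of $C$. When it is non-empty, let each point of
$C$ spread a unit mass evenly over $F(C)$. Every point sends mass at most one,
and the points of $F(C)$ receive infinite mass. By the mass transport
principle~\cite[Section~8.1]{LP}, all the sets $F(C)$ are almost surely empty.

Choose numbers $\eta_h>0$, for $h\in G\setminus\{1\}$, with sum $\varepsilon$.
Form an invariant random graph on $G$ from the following edges:
\begin{itemize}
\item the edges of the Cayley graph with both ends in $\Omega$;
\item for each $g\notin\Omega$, the edge $\{g,gs\}$, where $s$ is the first
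generator in a fixed order such that $gs$ is closer to $\Omega$ than $g$;
\item for each pair $(g,h)$, the edge $\{g,gh\}$ with probability $\eta_h$,
independently of everything else.
\end{itemize}
Two neighbouring clusters contain infinitely many pairs $(g,gh)$ with $h$ in a
fixed finite set. So they are almost surely joined by an edge of the third kind,
and the graph is connected. Half the expected degree of the identity is at most
$|S|m\varepsilon+1+\varepsilon$. Letting $\varepsilon\to0$ gives
$\cost(G)\leq1$, and Theorem~\ref{thm:known}(2) finishes the proof.
\end{proof}

\begin{cor}\label{cor:rfrs}
For an infinite, finitely presented, virtually RFRS group $G$, the following are
equivalent:
\begin{enumerate}
\item $G$ has a countably infinite SFT;
\item $G$ has cost one;
\item $\betti(G)=0$;
\item $G$ virtually fibres.
\end{enumerate}
\end{cor}

\begin{proof}
Apply in turn Theorem~\ref{thm:cost}, parts (2) and (3) of
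Theorem~\ref{thm:known}, and Proposition~\ref{prop:fibred}.
\end{proof}

Over a finitely presented group with $\betti>0$, every SFT is thus finite or has
the cardinality of the continuum. Examples are surface groups of genus at least
two, free products of two infinite groups, and all groups with a finite
presentation having at least two more generators than relators.

The converse of Theorem~\ref{thm:cost} fails for the Baumslag--Solitar group
$\Z[1/2]\rtimes\Z$, which is amenable and so has cost one. A finitely generated
subgroup of infinite index is a cyclic group $\langle g\rangle$. None of these
is a virtual fibre, since the group is not virtually polycyclic. If
$g\in\Z[1/2]$, then $\langle g\rangle$ is commensurable with all its conjugates,
so only finitely many of its cosets lie within a given distance of it.
Otherwise $\langle g\rangle$ is a retract of the residually finite subgroup
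$\Z[1/2]\rtimes\langle g\rangle$ of finite index, so it is separable. By
Theorem~\ref{thm:fibre} there is no barrier, and hence no countably infinite
SFT.

\section{Tilings of hyperbolic spaces}

We now consider tilings of $\Hyp^n$ by isometric copies of finitely many
\emph{prototiles}. These are compact polyhedra homeomorphic to a ball, without
markings or matching rules. Tilings are counted up to isometry. Only countably
many images of a given tiling contain a given tile. So continuum many tilings
with a common tile remain continuum many up to isometry.

\begin{theorem}\label{thm:plane}
A finite set of polygons tiles $\Hyp^2$ in finitely many or in continuum many
ways. In the first case, every tiling has a cocompact symmetry group.
\end{theorem}

\begin{proof}
Assume that there are fewer than continuum many tilings.

\emph{Finite local complexity.} Call the union of the tile boundaries the
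skeleton of a tiling. If skeletons contained arbitrarily long geodesic segments,
then by compactness some skeleton would contain a whole geodesic. Sliding one
half plane along it would give continuum many tilings with a common tile. So the
maximal segments of skeletons have bounded length.

On either side, a maximal segment is a concatenation of sides of tiles. Hence
two tiles that share a segment have finitely many possible relative positions.
The same holds for two tiles that share a point, since they are linked by a
bounded chain of tiles around it.

\emph{A tiling at level~$1$.} View a tiling as a graph in which two tiles are
adjacent if they meet. Its cycles are sums of triangles, because the plane is
simply connected. Fix the prototiles in the plane, and let $\Xi$ be the set of
pairs formed by a tiling and a prototile that belongs to it, the \emph{root}.
Two pairs are close if large balls of the graphs around the roots coincide. By
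the first step, $\Xi$ is compact and metrizable. It has fewer than continuum
many points, so it is countable. The theorem says that $\Xi$ is finite, and we
suppose that it is not.

Moving the root to an adjacent tile is a local homeomorphism of $\Xi$. With
these moves in place of the shifts, the proof of Lemma~\ref{lem:level} applies
unchanged. It gives a tiling $x$ whose rootings form an infinite discrete set,
accumulating on a non-empty finite set $Y$. Call a tiling a \emph{crystal} if
its rootings lie in $Y$. The symmetry group of a crystal is discrete and
cocompact.

Fix a large $R$. Give a tile of $x$ the colour $y$ if $y$ is a crystal with the
same ball of radius $R$ around that tile. As before, colours are unique and
adjacent coloured tiles have the same colour. The uncoloured tiles form a
non-empty finite union of orbits of the symmetry group $\Sym(x)$. Since
$Y\neq\emptyset$, some tiles are arbitrarily far from all uncoloured ones.

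Every component of the set of coloured tiles is adjacent to an uncoloured tile,
so these components form finitely many orbits. Hence one of them, $U$, contains
tiles arbitrarily far from the uncoloured ones. Let $y$ be its colour. Let $C$
be a component of the complement of $U$ that contains a tile not in $y$. Let $E$
be the set of tiles of $U$ adjacent to $C$. The complement of $C$ is connected,
so $E$ is connected by Lemma~\ref{lem:boundary}. We write $|C|$ and $|E|$ for
the unions of these sets of tiles.

\emph{The region $|C|$ avoids a half plane.} In an adjacent pair from
$E\times C$, the second tile is uncoloured. So these pairs meet finitely many
$\Sym(x)$-orbits. A symmetry of $x$ that carries one such pair to another
preserves $U$, $C$ and $y$. Thus a subgroup $K$ of $\Sym(y)$ acts cocompactly on
the connected set $|E|$, and $K$ is finitely generated.

A finitely generated subgroup of a cocompact discrete group of isometries of
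$\Hyp^2$ has quasiconvex orbits. Hence the convex hull of $|E|$ stays within
bounded distance of $|E|$. But $U$ has tiles arbitrarily far from $|E|$. So some
open half plane $P$ meets a tile of $U$ and misses $|E|$. The tiles meeting $P$
form a connected set, and every path from $U$ to $C$ passes through $E$.
Therefore $P$ misses $|C|$.

\emph{Conclusion.} The boundary of $|C|$ consists of segments of sides of tiles
of $E$, and these tiles belong to $y$. So $|C|$ is a union of tiles of $y$, and
$x$ tiles it differently. As $\Sym(y)$ is cocompact, it contains a hyperbolic
element $\gamma$ with both fixed points in the interior of the ideal boundary of
$P$. After replacing $\gamma$ by a power, the regions $\gamma^j|C|$, for
$j\geq0$, are pairwise disjoint. In $y$, we can retile any set of those with
$j\geq1$. This gives continuum many tilings with a common tile, a contradiction.
\end{proof}

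\begin{theorem}\label{thm:space}
For every $n\geq3$, some finite set of polyhedra tiles $\Hyp^n$ in exactly
$\aleph_0$ ways.
\end{theorem}

\begin{proof}
Cocompact arithmetic lattices of simplest type exist in every dimension. They
virtually embed in right-angled Coxeter groups~\cite{BHW}, so they are virtually
RFRS. For $n\geq3$ their first $\ell^2$-Betti number vanishes~\cite{Dodziuk}. By
Theorem~\ref{thm:known}(3) and Selberg's lemma, there is a torsion-free
cocompact lattice $\Gamma$ with a homomorphism $\varphi$ onto $\Z$ whose kernel
is finitely generated.

The configurations $u\circ\varphi$, with $u\in\{0,1,2\}^{\Z}$ non-decreasing,
form a countable SFT $X$ over $\Gamma$. Let $\Delta$ be a Dirichlet polyhedron
and $S$ its set of facet pairings. After a higher block recoding, $X$ is defined
by a set of allowed triples $(a,s,b)=(x(g),s,x(gs))$ with $s\in S$. This set is
stable under $(a,s,b)\mapsto(b,s^{-1},a)$.

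For each allowed triple, choose a thin simplex $\kappa(a,s,b)\subseteq\Delta$
with its base inside the facet $\Delta\cap s\Delta$. Choose them so that all
their $\Gamma$-translates are disjoint, and so that the cones at their apexes
have the same solid angle $\varepsilon$, have no symmetry and are pairwise
non-congruent. This is possible since $n\geq3$. For each symbol $a$ and each
allowed choice $(a_s)_{s\in S}$ of neighbours, make a prototile from $\Delta$ by
cutting out the notches $\kappa(a,s,a_s)$ and attaching the spikes
$s\kappa(a_s,s^{-1},a)$. By shrinking the bases, we make $\varepsilon$ smaller
than the solid angle of any prototile at any point other than the apex of a
spike.

Every configuration of $X$ gives a tiling. Conversely, take a tiling and move
one tile onto a prototile. Near its apex, the notch $\kappa(a,s,a_s)$ is filled
by other tiles with total solid angle $\varepsilon$. So it is filled by a single
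spike with a congruent cone. This cone has no symmetry, so the tile carrying the
spike is the image under $s$ of a prototile with symbol $a_s$. By induction, the
tiling contains the image of a prototile under every element of $\Gamma$. Two
such images under the same element overlap, so they coincide. Hence the tiling
comes from a configuration of $X$, and there are countably many tilings.

Finally, the shape of a tile determines its symbol. So the distance between the
tiles that encode $0$ and those that encode $2$ is an isometry invariant of a
tiling. It takes infinitely many values.
\end{proof}

\section*{Conclusions and future work}

The line between two periodic half planes, found in~\cite{BDJ,BJ} in every
countably infinite SFT over $\Z^2$, has an analogue over every finitely
presented group. It is the boundary of a barrier, and barriers account for the
existence of countably infinite SFTs. Under bounded packing they come from
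fibrations, and in all cases they force the cost to be one.

Two questions remain. Our criterion is necessary and sufficient, but we cannot
always decide it for groups of cost one that do not virtually fibre. By
Theorem~\ref{thm:fibre}, a positive answer to the following problem would
require a finitely generated subgroup without bounded packing.

\begin{op}
Does $\mathrm{SL}_3(\Z)$ have a countably infinite SFT?
\end{op}

Also, we have described only the first level of the hierarchy. If $G$ maps onto
$\Z^2$ with finitely generated kernel, then all the countable SFTs
of~\cite{ST,Torma} lift to $G$. We do not know what happens when only fibrations
over $\Z$ are available.

\begin{op}
Does every countable SFT over the fundamental group of a closed hyperbolic
$3$-manifold have finite Cantor--Bendixson rank?
\end{op}

\end{document}
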